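\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Rational Galois characters in equal characteristic]{Rational Galois characters in equal characteristic and a question of Khare}
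\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ and $E$ be global function fields of the same characteristic and $\lambda$ a place of $E$.
Khare asked whether a finitely ramified, $E$-rational, abelian semisimple $\lambda$-adic representation of $K$
that is split at infinity must come from Hecke characters, as it does over number fields.
We show that the answer is no, even when the Frobenius values have arbitrarily slowly growing height.
We then prove a transcendence theorem that gives the exact replacement:
a character that is a weak direct summand of an $E$-rational representation
comes from a Hecke character if and only if it is locally analytic.

We also construct compatible systems that are not strictly compatible, and strictly compatible systems
that are abelian at one place and have image $\SL_n(\cO_\lambda)$ at all the others.
\end{abstract}

\maketitle

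\section{Introduction}
\subsection{Rational characters and Hecke characters}
Fix a prime $p$ and two global function fields $K$ and $E$ of characteristic $p$.
Write $\Gal_K$ for the absolute Galois group of $K$.
For a place $\lambda$ of $E$, fix an algebraic closure $\overline E_\lambda$ of the completion $E_\lambda$,
and let $\overline E$ be the algebraic closure of $E$ in it.
By a \emph{$\lambda$-adic representation} of $K$ we mean a continuous homomorphism
$$\rho:\Gal_K\to\GL_n(F),$$
where $F\subset \overline E_\lambda$ is a finite extension of $E_\lambda$, which we enlarge freely.
It is \emph{$E$-rational} if, outside a finite set of places $v$ of $K$, it is unramified
and $\det(T-\rho(\Frob_v))$ lies in $E[T]$.

When $K$ and $E$ are number fields instead, every $E$-rational abelian semisimple representation
is a sum of characters attached to algebraic Hecke characters.
This combines Serre's theory \cite{Se98} with a transcendence theorem of Waldschmidt \cite{Wa81};
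see Henniart \cite{He82}.
B\"ockle and Hui \cite[Theorem 1.1]{BH24} extended the conclusion to
the \emph{weak abelian direct summands} of any semisimple $E$-rational $\rho$.
A character $\chi$ is such a summand if it is unramified almost everywhere and
$\chi(\Frob_v)$ is an eigenvalue of $\rho(\Frob_v)$ for a set of places $v$ of Dirichlet density one.

Khare \cite[$\mathsection3$]{Kh05} raised two problems for function fields.
The first was to show that strictly compatible \emph{systems} of abelian representations come from Hecke characters.
B\"ockle \cite{Bo13} solved it, using a more general notion of Hecke character than that of Gross \cite{Gr82}.
The second concerns a \emph{single} representation.

\medskip
\noindent\textbf{Question} (Khare).
\emph{Let $\rho:\Gal_K\to\GL_n(E_\lambda)$ be abelian, semisimple, $E$-rational, and (potentially) split
at the infinite places. Is $\rho$ a sum of characters that arise from Hecke characters?}
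\medskip

We read this question in the sense most favourable to a positive answer.
We call a character \emph{of Hecke type} if, on the principal divisors $(a)$ with $a\equiv1$ modulo some modulus,
it is given by a monomial $\prod_i\sigma_i(a)^{n_i}$ in arbitrary field embeddings $\sigma_i:K\to\overline E$
(see $\mathsection$\ref{s21}). This includes the characters considered by Gross and by B\"ockle.
The answer is negative even so.

\begin{thm}\label{neg}
Let $K=E=\F_q(t)$ and let $\varphi:\N\to\R$ be any function tending to infinity.
There are $2^{\aleph_0}$ continuous characters $\chi:\Gal_K\to 1+t\F_q[[t]]$ with the following properties.
\begin{enumerate}[(i)]
\item $\chi$ is unramified outside the place $(t)$ and is trivial on the decomposition groups at $\infty$.
\item $\chi(\Frob_v)\in\F_q[t]$ for all $v\neq(t)$, and $\deg\chi(\Frob_v)\leq\varphi(\deg v)$ for almost all $v$.
\item There is no $N\geq1$ and no finite separable $K'/K$ such that $\chi^N|_{\Gal_{K'}}$ is of Hecke type.
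\end{enumerate}
\end{thm}

Over a number field, an $\ell$-adic character of $K_v^\times$ is automatically given near $1$ by
a convergent power series in finitely many continuous embeddings of $K_v$.
In characteristic $p$ this is a real condition, which we call \emph{local analyticity} (Definition \ref{locan}).
It does not ask the embeddings to send $K$ into $\overline E$, and it puts no arithmetic restriction on the series.
Our second theorem shows that this is precisely the missing hypothesis.
No bound on the heights of the Frobenius values is assumed.

\begin{thm}\label{pos}
Let $\chi$ be a $\lambda$-adic character of $K$ that is unramified almost everywhere.
\begin{enumerate}[(i)]
\item Suppose $\chi(\Frob_v)\in\overline E$ for almost all $v$. Then $\chi$ is locally analytic
if and only if $\chi^N$ is of Hecke type for some $N\geq1$.
\item Suppose $\chi$ is a weak abelian direct summand of an $E$-rational $\lambda$-adic representation.
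Then $\chi$ is locally analytic if and only if it is of Hecke type.
\end{enumerate}
In particular, an $E$-rational abelian semisimple representation is a sum of characters of Hecke type
if and only if its characters are locally analytic.
\end{thm}

Part (i) is a characteristic $p$ counterpart of Waldschmidt's theorem, and part (ii) is a counterpart of
\cite[Theorem 1.1]{BH24}. The closest earlier results on the transcendence side concern $p$-adic powers of
given algebraic power series \cite{MP86},\cite{Ki93}.
They account for the rationality of the exponents in Theorem \ref{trans}.
The additional point there is that the embeddings themselves are forced to be algebraic.

\subsection{Compatible systems}\label{s12}
Fix a place $\infty$ of $E$. Let $\Lambda$ be the set of the other places, $A\subset E$ the ring of functions
regular on $\Lambda$, and $\cO_\lambda$ its completion at $\lambda\in\Lambda$.
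A family $\{\rho_\lambda\}_{\lambda\in\Lambda}$ is a \emph{compatible system} if there are polynomials $P_v\in E[T]$
such that, for each $\lambda$, the set
$$\{v:\ \rho_\lambda\text{ is ramified at }v,\text{ or }\det(T-\rho_\lambda(\Frob_v))\neq P_v\}$$
is finite. We call it \emph{strict} if almost every $v$ lies in only finitely many of these sets.
Strictness in the sense of \cite{Kh05} implies this condition.

Over number fields, Serre \cite[Chap. I]{Se98} asked whether compatibility implies strict compatibility.
Here it does not. We show that every family of representations unramified outside a fixed finite set
can be approximated by a compatible system (Theorem \ref{approx}). The characters in Theorem \ref{neg}
are members of compatible systems that are not strict (Corollary \ref{notstrict}).

Over number fields, the theorem of Serre and Waldschmidt also underlies Hui's result
\cite[Theorem 3.19, Remark 3.22]{Hu13} that the monodromy groups of a semisimple compatible system
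all have the same semisimple rank. In equal characteristic this fails, even for strict systems.

\begin{thm}\label{strict}
Let $S$ be a non-empty finite set of places of $K$ and let $n\geq2$. For each $\lambda\in\Lambda$, let $\bM_\lambda$ be
the subgroup of block diagonal matrices in $\SL_n$ attached to some partition of $n$,
and suppose $\bM_\lambda=\SL_n$ for almost all $\lambda$.
Then there are continuous representations $\rho_\lambda:\Gal_K\to\bM_\lambda(\cO_\lambda)$ unramified outside $S$
and polynomials $P_v\in A[T]$ such that
$$\det(T-\rho_\lambda(\Frob_v))=P_v\hspace{.2in}\text{for all }v\notin S\text{ and all }\lambda\in\Lambda.$$
The image of $\rho_\lambda$ is open in $\bM_\lambda(\cO_\lambda)$, and it equals $\SL_n(\cO_\lambda)$ whenever $\bM_\lambda=\SL_n$.
\end{thm}

It follows that Khare's question has a negative answer even for an abelian member of a strict system
(Corollary \ref{member}). So B\"ockle's theorem does not extend to systems with just one abelian member.

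The idea of lifting a representation step by step, while fixing more and more Frobenius polynomials, is taken from
Khare, Larsen and Ramakrishna \cite{KLR05}. They work over number fields, where each step costs new ramified primes.
In equal characteristic, wild ramification at a single place does the work of all these primes.

\subsection{Structure of the article}
Section 2 proves Theorem \ref{pos}. The definitions are in $\mathsection$\ref{s21} and
three independence lemmas for field embeddings are in $\mathsection$\ref{s22}.
We classify locally analytic characters in $\mathsection$\ref{s23}, prove the transcendence theorem in
$\mathsection$\ref{s24}, and conclude in $\mathsection$\ref{s25}.

Section 3 contains the constructions. After two lemmas on prescribing Frobenius elements in $\mathsection$\ref{s31},
we prove Theorem \ref{neg} in $\mathsection$\ref{s32} and Theorem \ref{strict} in $\mathsection$\ref{s33}.

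\section{Locally analytic characters}
For a local field $F$ of characteristic $p$, let $U_F$ be its group of one-units.
It is a torsion-free $\Z_p$-module.

\subsection{Characters of Hecke type}\label{s21}
A \emph{modulus} of $K$ is a non-zero effective divisor $\fm=\sum m_v v$. Put
$$K_\fm:=\{a\in K^\times:\ v(a-1)\geq m_v\text{ for all }v\mid\fm\}.$$
The ray class group $\Cl_\fm$ is the group of divisors prime to $\fm$ modulo the divisors of elements of $K_\fm$.
It is finitely generated, because its degree zero part is finite.

Let $\chi:\Gal_K\to F^\times$ be a $\lambda$-adic character unramified outside $\fm$.
Class field theory, normalized to send uniformizers to Frobenius elements, gives local characters $\chi_v:K_v^\times\to F^\times$.
For $a\in K_\fm$, the reciprocity law reads
\begin{equation}\label{recip}
\chi((a)):=\prod_{v\nmid\fm}\chi(\Frob_v)^{v(a)}=\prod_{v\mid\fm}\chi_v(a)^{-1}.
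\end{equation}

\begin{defi}\label{hecke}
The character $\chi$ is of Hecke type if, after enlarging $\fm$, there are field embeddings
$\sigma_1,\dots,\sigma_r:K\to\overline E$ and integers $n_1,\dots,n_r$ such that
\begin{equation}\label{heckeeq}
\chi((a))=\prod_{i=1}^r\sigma_i(a)^{n_i}\hspace{.2in}\text{for all }a\in K_\fm.
\end{equation}
\end{defi}

\begin{defi}\label{locan}
The character $\chi$ is locally analytic at $v$ if, after enlarging $F$, there are continuous field embeddings
$\sigma_1,\dots,\sigma_r:K_v\to F$ and a series $\Phi\in F[[X_1,\dots,X_r]]$, convergent near the origin, such that
$$\chi_v(1+x)=\Phi(\sigma_1(x),\dots,\sigma_r(x))$$
for all $x\in K_v$ close to $0$. It is locally analytic if this holds at every $v$.
\end{defi}

We allow $r=0$ in both definitions. Thus $\chi$ is locally analytic at each unramified place.

\begin{lem}\label{basic}
\begin{enumerate}[(i)]
\item If $\chi$ is of Hecke type, then each $\chi_v$ agrees near $1$ with a product of integer powers of
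continuous embeddings $K_v\to F$, for $F$ large enough.
\item There are only countably many characters $\chi$ of Hecke type with $\chi(\Frob_v)\in\overline E$ for almost all $v$.
For each of them, almost all the values $\chi(\Frob_v)$ lie in a single finite extension of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Enlarge $F$ so that it contains every $\sigma_i(K)$ in \eqref{heckeeq}.
The valuation of $F$ is non-trivial on the infinite field $\sigma_i(K)$, so $\sigma_i$ extends continuously to
$K_{v_i}$ for some place $v_i$. Enlarge $\fm$ so that all $v_i$ divide it.
By weak approximation, $K_\fm$ is dense in an open subgroup of $\prod_{v\mid\fm}K_v^\times$.
Comparing \eqref{recip} with \eqref{heckeeq}, we find $\chi_v(x)=\prod_{v_i=v}\sigma_i(x)^{-n_i}$ for $x$ near $1$.

(ii) Enlarge $\fm$ so that $\chi(\Frob_v)\in\overline E$ for all $v\nmid\fm$.
All these values are determined by \eqref{heckeeq} and by the values at finitely many places that generate $\Cl_\fm$.
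Hence they lie in one finite extension of $E$. There are only countably many choices for these data,
and the Frobenius values determine $\chi$ by the Chebotarev density theorem.
\end{proof}

\subsection{Some lemmas on embeddings}\label{s22}
Two embeddings $\sigma,\sigma'$ of an infinite field of characteristic $p$ into another field are called
\emph{equivalent} if $\sigma'=\sigma^{p^j}$ or $\sigma=\sigma'^{p^j}$ for some $j\geq0$.
If $\sigma_1,\dots,\sigma_r$ are pairwise inequivalent, the embeddings $\sigma_i^{p^j}$ are distinct for distinct pairs $(i,j)$.
We write $\underline\sigma(x)$ for $(\sigma_1(x),\dots,\sigma_r(x))$.

\begin{lem}\label{places}
Let $\sigma_1,\dots,\sigma_r:K\to L$ be pairwise inequivalent embeddings into a global function field $L$,
and let $\fm$ be a modulus of $K$.
\begin{enumerate}[(i)]
\item For each $i$, there are infinitely many places $w$ of $L$ with the following property:
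for some $a\in K_\fm$, the integer $w(\sigma_i(a))$ is a power of $p$ and $w(\sigma_k(a))=0$ for all $k\neq i$.
\item Let $N\geq1$ be prime to $p$ and let $n_1,\dots,n_r\in\Z$. If $\prod_i\sigma_i(a)^{n_i}$ is an $N$th power in $L$
for all $a\in K_\fm$, then $N$ divides every $n_i$. In particular, if this product is $1$ for all $a\in K_\fm$, then every $n_i$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Part (ii) follows from (i) by taking valuations. In (i) we may take $i=1$.
Let $v_k(w)$ be the place of $K$ obtained by pulling back $w$ along $\sigma_k$.
Call $w$ \emph{good} if $v_k(w)\neq v_1(w)$ for all $k\neq1$. We claim that there are infinitely many good places.

Let $Y$ be the smooth projective curve over $\F_p$ with function field $L$, and let $\Theta$ be a finite set of
generators of the field $K$. Let $d$ be a large multiple of the degree over $\F_p$ of the constant field of $L$.
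By the Weil bound, $|Y(\F_{p^d})|\geq p^d/2$.
Discard the boundedly many poles of the functions $\sigma_k(\theta)$ with $\theta\in\Theta$.
If a remaining point $y\in Y(\F_{p^d})$ lies over a place that is not good, then for some $k\neq1$ and some $j$ with $|j|\leq d/2$,
$$\sigma_k(\theta)(y)=\sigma_1(\theta)(y)^{p^j}\hspace{.2in}\text{for all }\theta\in\Theta.$$
Suppose $j\geq0$. By inequivalence, one of the functions $\sigma_k(\theta)-\sigma_1(\theta)^{p^j}$ is non-zero.
Its degree is $O(p^j)$, so it has $O(p^j)$ zeros. The case $j<0$ is symmetric.
Summing over $k$ and $j$, only $O(p^{d/2})$ points of $Y(\F_{p^d})$ lie over places that are not good.
Letting $d$ tend to infinity proves the claim.

For almost all $w$, no $v_k(w)$ divides $\fm$ and the ramification index of $w$ over $\sigma_1(K)$ is a power of $p$.
Take a good $w$ of this kind. Weak approximation gives $a\in K_\fm$ that has valuation $1$ at $v_1(w)$
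and is a unit at $v_k(w)$ for all $k\neq1$.
\end{proof}

\begin{lem}\label{zariski}
Let $R$ be a domain of characteristic $p$ with infinite fraction field $L$, and let
$\sigma_1,\dots,\sigma_r:L\to\Omega$ be pairwise inequivalent embeddings into a field $\Omega$.
No non-zero polynomial in $\Omega[X_1,\dots,X_r]$ vanishes at $\underline\sigma(y)$ for all $y\in R$.
\end{lem}

\begin{proof}
We use a theorem of Artin \cite[Chap. VI, Theorem 12.1]{La02}: if additive homomorphisms from an abelian group
to an infinite field satisfy a non-zero polynomial relation, then they satisfy a non-zero additive polynomial relation.
Here this would be a non-trivial identity $\sum_{i,j}c_{ij}\sigma_i^{p^j}=0$ on $R$.
But the $\sigma_i^{p^j}$ are distinct characters of the monoid $R\setminus\{0\}$, so they are linearly independent.
\end{proof}

\begin{lem}\label{analytic}
Let $\sigma_1,\dots,\sigma_r:K_v\to F$ be pairwise inequivalent continuous embeddings.
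If $\Psi\in F[[X_1,\dots,X_r]]$ converges near the origin and $\Psi(\underline\sigma(x))=0$ for all $x$ close to $0$, then $\Psi=0$.
\end{lem}

\begin{proof}
We have $|\sigma_i(x)|=|x|^{c_i}$ for some $c_i>0$. Give the monomial $X^\alpha$ the weight $\sum c_i\alpha_i$.
Suppose $\Psi\neq0$. Let $b$ be the least weight of a monomial in $\Psi$, and let $\Psi_0$ be the sum of the terms of weight $b$.
This is a polynomial. The set of weights is discrete and $\Psi$ converges, so the hypothesis gives $b'>b$ and $C>0$ with
\begin{equation}\label{tail}
|\Psi_0(\underline\sigma(x))|=|(\Psi-\Psi_0)(\underline\sigma(x))|\leq C|x|^{b'}
\end{equation}
for all small $x$. By Lemma \ref{zariski}, there is $y\in K_v$ with $\Psi_0(\underline\sigma(y))\neq0$.
Let $\pi$ be a uniformizer of $K_v$ and fix a monomial $X^\beta$ of $\Psi_0$.
For every monomial $X^\alpha$ of $\Psi_0$, the element $\underline\sigma(\pi)^{\alpha-\beta}$ lies in the
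profinite group of units of $F$, so its $k!$-th powers tend to $1$. Hence
$$\lim_{k\to\infty}\underline\sigma(\pi)^{-k!\beta}\,\Psi_0(\underline\sigma(\pi^{k!}y))=\Psi_0(\underline\sigma(y))\neq0.$$
Since $|\underline\sigma(\pi)^\beta|=|\pi|^b$, inequality \eqref{tail} shows that the same limit is zero. This is a contradiction.
\end{proof}

\subsection{Classification of locally analytic characters}\label{s23}
For a single embedding, the next statement is essentially the theorem of Jeong \cite{Je09} on analytic endomorphisms of one-units.

\begin{prop}\label{class}
A character $\chi$ is locally analytic at $v$ if and only if, for $F$ large enough, there are pairwise inequivalent continuous embeddings
$\sigma_i:K_v\to F$ and exponents $s_i\in\Z_p$ such that
$$\chi_v(x)=\prod_{i=1}^r\sigma_i(x)^{s_i}\hspace{.2in}\text{for all }x\text{ close to }1.$$
\end{prop}

\begin{proof}
The binomial series gives the ``if'' part. Conversely, take $\sigma_i$ and $\Phi$ as in Definition \ref{locan}.
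If $\sigma_k=\sigma_i^{p^j}$ with $k\neq i$ and $j\geq0$, we can eliminate $\sigma_k$ by substituting $X_i^{p^j}$ for $X_k$.
So we may assume that the $\sigma_i$ are pairwise inequivalent. With coordinatewise operations, the series
$$\Phi(X+Y+XY)-\Phi(X)\Phi(Y)$$
vanishes at $(\underline\sigma(x),\underline\sigma(y))$ for all small $x$ and $y$.
Apply Lemma \ref{analytic} in $X$ for each fixed $y$, and then apply it in $Y$ to each coefficient.
This shows that the series is zero. Therefore $\Phi=\prod_i f_i(X_i)$, where each $f=f_i$ is a series in one variable satisfying
\begin{equation}\label{formal}
f(0)=1,\hspace{.2in} f(X+Y+XY)=f(X)f(Y).
\end{equation}

Differentiating \eqref{formal} at $Y=0$ gives $Df=cf$, where $D=(1+X)\frac{d}{dX}$ and $c\in F$.
Since $D^p=D$, we have $c^p=c$. Let $c_0\in\{0,\dots,p-1\}$ represent $c$.
Then $(1+X)^{-c_0}f$ has derivative zero, so it equals $g(X^p)$ for a series $g$ that again satisfies \eqref{formal}.
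Repeating the argument gives $f=(1+X)^s$ with $s=c_0+c_1p+\cdots\in\Z_p$.
\end{proof}

\subsection{A transcendence theorem}\label{s24}
Let $F\subset\overline E_\lambda$ be a finite extension of $E_\lambda$ and put $F_0:=F\cap\overline E$.
The field $F_0$ contains the constant field $k$ of $F$ and a uniformizer $u$ of $F$.
Indeed, Krasner's lemma gives an algebraic uniformizer when $F/E_\lambda$ is separable,
and every finite purely inseparable extension of a local field is generated by a root of any given uniformizer.
Thus $F=k((u))$. Let $\partial=d/du$; its kernel is $F^p$.

Let $L\subset F_0$ be a finite extension of $k(u)$. Since $[L:L^p]=p$ and $u\notin F^p$, we have
\begin{equation}\label{ppower}
L\cap F^p=L^p,
\end{equation}
and $L/k(u)$ is separable. In particular, $\partial(F_0)\subset F_0$.
The following lemma is a form of Kisilevsky's theorem \cite{Ki93}. We include the short proof.

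\begin{lem}\label{leopoldt}
Let $B:=U_F\cap F_0$. The natural map $B\otimes_\Z\Z_p\to U_F$ is injective.
\end{lem}

\begin{proof}
Take $L$ as above and a finite set of places of $L$. Let $B'$ be the group of elements of $L\cap U_F$ that are units outside this set.
It is free abelian of finite rank, and $B$ is the directed union of such groups.
By \eqref{ppower}, $B'\cap U_F^p=B'^p$. So a basis of $B'$ is linearly independent in $U_F/U_F^p$.
As $U_F$ is torsion-free, this basis is also linearly independent over $\Z_p$.
\end{proof}

\begin{thm}\label{trans}
Let $\sigma_1,\dots,\sigma_r:K\to F$ be pairwise inequivalent embeddings, let $s_1,\dots,s_r\in\Z_p$ be non-zero,
and let $\fm$ be a modulus with $\sigma_i(K_\fm)\subset U_F$ for all $i$. Suppose that
$$\psi(a):=\prod_{i=1}^r\sigma_i(a)^{s_i}\in\overline E\hspace{.2in}\text{for all }a\in K_\fm.$$
Then $\sigma_i(K)\subset\overline E$ and $s_i\in\Q$ for all $i$.
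\end{thm}

\begin{proof}
If $\sigma_i(K)\subset F^p$, replace $(\sigma_i,s_i)$ by $(\sigma_i^{1/p},ps_i)$.
This changes neither the hypotheses nor the conclusion. The process stops, because $\bigcap_jF^{p^j}=k$ is finite.
So we may assume $\sigma_i(K)\not\subset F^p$ for all $i$.

Choose $\theta\in K\setminus K^p$ with $v(\theta)\geq m_v$ for all $v\mid\fm$; any element of $K\setminus K^p$ can be
multiplied by a $p$th power to achieve this. Then $K=K^p(\theta)$. Write $a'$ for $da/d\theta$. We have
\begin{equation}\label{chain}
\partial(\sigma_i(a))=\gamma_i\,\sigma_i(a'),\hspace{.2in}\text{where }\gamma_i:=\partial(\sigma_i(\theta))\neq0.
\end{equation}

\emph{Step 1: the embeddings are algebraic.}
Suppose that $J:=\{i:\sigma_i(K)\not\subset\overline E\}$ is non-empty.
Let $p^e$ be the largest power of $p$ that divides all $s_i$ with $i\in J$.
Write $s_i=p^et_i$ for $i\in J$, and $s_i=n_i+p^et_i$ for $i\notin J$, with $n_i\in\Z$ and $t_i\in\Z_p$.
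After renumbering, $1\in J$ and $t_1\in\Z_p^\times$.

For $a\in K_\fm$, the $p^e$th power of $\prod_i\sigma_i(a)^{t_i}$ is $\psi(a)\prod_{i\notin J}\sigma_i(a)^{-n_i}$, which is algebraic.
So $\prod_i\sigma_i(a)^{t_i}$ lies in $F_0$, and so does its logarithmic derivative.
For $x\in U_F$ and $t\in\Z_p$ with reduction $\bar t\in\F_p$, one has $\partial(x^t)/x^t=\bar t\,\partial x/x$.
The factors with $i\notin J$ contribute elements of $F_0$. Hence \eqref{chain} gives
\begin{equation}\label{dlog}
\sum_{i\in J}c_i\,\sigma_i(a'/a)\in\overline E\hspace{.2in}\text{for all }a\in K_\fm,
\end{equation}
where $c_i:=\bar t_i\gamma_i$ and $c_1\neq0$.

Since $K$ is algebraic over $\F_p(\theta)$ and $1\in J$, the element $\sigma_1(\theta)$ does not lie in $\overline E$.
The group of field automorphisms of $\overline E_\lambda$ over $\overline E$ acts transitively on the uncountable set
$\overline E_\lambda\setminus\overline E$. So it contains some $\tau$ such that
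$$\tau\sigma_1(\theta)\neq\sigma_i(\theta)^{p^j}\hspace{.2in}\text{for all }i\text{ and all }j\in\Z.$$
Then $\tau\sigma_1$ is equivalent to none of the $\sigma_i$, and to none of the $\tau\sigma_i$ with $i\neq1$.

Let $R\subset K$ be the ring of elements that are integral at all $v\mid\fm$.
For $y\in R$, the element $a=1+\theta y^p$ lies in $K_\fm$, and $a'/a=y^p/(1+\theta y^p)$.
As $\tau$ fixes the sum in \eqref{dlog}, we obtain
\begin{equation}\label{ident}
\sum_{i\in J}\left(\frac{c_i\,\sigma_i(y)^p}{1+\sigma_i(\theta)\,\sigma_i(y)^p}
-\frac{\tau(c_i)\,\tau\sigma_i(y)^p}{1+\tau\sigma_i(\theta)\,\tau\sigma_i(y)^p}\right)=0\hspace{.2in}\text{for all }y\in R.
\end{equation}
Sort the embeddings $\sigma_i,\tau\sigma_i$ ($i\in J$) into equivalence classes.
In each class, choose the member of which the others are $p^j$th powers with $j\geq0$.
Call these representatives $\nu_1=\tau\sigma_1,\nu_2,\dots,\nu_m$.
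Then \eqref{ident} takes the form $\sum_k h_k(\nu_k(y))=0$, where each $h_k$ is a rational function of one variable over $\overline E_\lambda$.
After clearing denominators, Lemma \ref{zariski} shows that $\sum_kh_k(Y_k)=0$ for independent variables $Y_1,\dots,Y_m$.
So $h_1$ is constant. But $\tau\sigma_1$ is alone in its class, and therefore
$$h_1(Y)=-\frac{\tau(c_1)\,Y^p}{1+\tau\sigma_1(\theta)\,Y^p}$$
is not constant. This contradiction shows that $J$ is empty.

\emph{Step 2: the exponents are rational.}
Now $\sigma_i(K_\fm)\subset B$ for all $i$. By Lemma \ref{leopoldt},
$$\sum_i\sigma_i(a)\otimes s_i=\psi(a)\otimes1\hspace{.2in}\text{in }B\otimes\Z_p$$
for all $a\in K_\fm$. Let $\eta:\Q_p\to\Q$ be any $\Q$-linear form with $\eta(1)=0$.
Applying $\mathrm{id}\otimes\eta$ gives $\sum_i\sigma_i(a)\otimes\eta(s_i)=0$ in $B\otimes\Q$.
Let $M$ be a common denominator of the $\eta(s_i)$. Since $B$ is torsion-free, $\prod_i\sigma_i(a)^{M\eta(s_i)}=1$ for all $a\in K_\fm$.
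By Step 1, the fields $\sigma_i(K)$ lie in one global function field.
So Lemma \ref{places}(ii) gives $\eta(s_i)=0$ for all $i$. As $\eta$ is arbitrary, $s_i\in\Q$.
\end{proof}

\subsection{Proof of Theorem \ref{pos}}\label{s25}
\subsubsection{Proof of (i)}
Suppose $\chi^N$ is of Hecke type, and write $N=p^eN'$ with $p\nmid N'$.
By Lemma \ref{basic}(i), $\chi_v(x)^N=\prod_i\sigma_i(x)^{n_i}$ near $1$. One-units are torsion-free, so
$$\chi_v(x)=\prod_i\big(\sigma_i^{1/p^e}(x)\big)^{n_i/N'}$$
near $1$. Each $\sigma_i^{1/p^e}$ is a continuous embedding into the finite extension $F^{1/p^e}$ of $F$.
Hence $\chi$ is locally analytic.

Conversely, suppose $\chi$ is locally analytic.
Choose a modulus $\fm$ outside which $\chi$ is unramified with algebraic Frobenius values.
Apply Proposition \ref{class} at each $v\mid\fm$ and increase the multiplicities in $\fm$. Then \eqref{recip} gives
\begin{equation}\label{shape}
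\chi((a))=\prod_{i=1}^r\sigma_i(a)^{s_i}\hspace{.2in}\text{for all }a\in K_\fm,
\end{equation}
with non-zero $s_i\in\Z_p$ and $\sigma_i(K_\fm)\subset U_F$.
The $\sigma_i$ are pairwise inequivalent on $K$, because $K$ is dense in each $K_v$ and equivalent embeddings induce the same place.
By Theorem \ref{trans}, $\sigma_i(K)\subset\overline E$ and $s_i\in\Q\cap\Z_p$.
Let $N$ be the least common denominator of the $s_i$. Then $N$ is prime to $p$ and $\chi^N$ is of Hecke type.\qed

\subsubsection{Proof of (ii)}
Let $\chi$ be a weak abelian direct summand of the $E$-rational representation $\rho$.
The continuous class function $g\mapsto\det(\chi(g)-\rho(g))$ vanishes at the Frobenius elements of a density one set of places.
By the Chebotarev density theorem, it vanishes identically.
In particular, $\chi(\Frob_v)\in\overline E$ for almost all $v$, so (i) applies and gives the ``if'' part.

Suppose $\chi$ is locally analytic, and keep the notation of \eqref{shape}. We must show that all $s_i$ are integers.
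We use the greatest common divisor argument of \cite[$\mathsection2.7$]{BH24}.
By Lemma \ref{basic}(ii), we can enlarge $\fm$ and find a finite extension $L\subset\overline E$ of $E$ such that,
for all $v\nmid\fm$, the representation $\rho$ is unramified at $v$ with Frobenius polynomial in $E[T]$, and $\chi(\Frob_v)^N\in L$.

Let $K'/K$ be the finite Galois extension cut out by the reduction of a $\rho$-stable lattice.
For $g\in\Gal_{K'}$, all eigenvalues of $\rho(g)$ are one-units.
Let $v'$ be a place of $K'$ not above $\fm$, and put $x:=\chi(\Frob_{v'})$. Then $x$ is a common root of
$$\det(T-\rho(\Frob_{v'}))\in E[T]\hspace{.2in}\text{and}\hspace{.2in}T^N-x^N\in L[T].$$
Since $p\nmid N$, the second polynomial is separable, and $x$ is its only root that is a one-unit.
So the greatest common divisor of the two polynomials is $T-x$. Hence $x\in L$.

Choose a modulus $\fm'$ of $K'$, divisible by all places above $\fm$, such that the norm $\mathrm{N}_{K'/K}$ maps $K'_{\fm'}$ into $K_\fm$.
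For $b\in K'_{\fm'}$, we then have
$$\chi((\mathrm{N}_{K'/K}b))=\prod_{v'\nmid\fm'}\chi(\Frob_{v'})^{v'(b)}\in L^\times.$$
By \eqref{shape}, the $N$th power of this element is
$$\prod_{i=1}^r\ \prod_{\tau|_K=\sigma_i}\tau(b)^{Ns_i},$$
where $\tau$ runs over the embeddings $K'\to\overline E$ that extend $\sigma_i$.
These embeddings are pairwise inequivalent: restricting a relation $\tau'=\tau^{p^j}$ to $K$ forces $j=0$.
Enlarge $L$ so that it contains their images. Lemma \ref{places}(ii), applied to $K'$, shows that $N$ divides every $Ns_i$.
So every $s_i$ is an integer.\qed

\section{Construction of rational representations}
Let $S$ be a non-empty finite set of places of $K$, and let $U$ be the complement of $S$ in the smooth projective curve of $K$.
Then $U$ is affine, and $\pi_1(U)$ is the Galois group of the maximal extension of $K$ unramified outside $S$.
We write $|U|$ for the set of closed points, $k(v)$ for the residue field at $v$, and $g\sim h$ if $g$ and $h$ are conjugate.
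Fix a Frobenius element $\Frob_v\in\pi_1(U)$ for each $v\in|U|$.
All homomorphisms from $\pi_1(U)$ are continuous. The notation $A$, $\Lambda$, $\cO_\lambda$ is that of $\mathsection$\ref{s12}.

\subsection{Prescribing Frobenius elements}\label{s31}
The first lemma is a case of the solvability of $p$-embedding problems with local conditions; compare \cite{Ha00}.

\begin{lem}\label{lift}
Let $f:G\to H$ be a surjection of finite groups whose kernel is a $p$-group, and let $\bar\rho:\pi_1(U)\to H$ be a homomorphism.
Let $Z\subset|U|$ be finite, and for $v\in Z$ let $g_v\in G$ satisfy $f(g_v)\sim\bar\rho(\Frob_v)$.
Then $\bar\rho$ has a lift $\rho:\pi_1(U)\to G$ with $\rho(\Frob_v)\sim g_v$ for all $v\in Z$.
\end{lem}

\begin{proof}
By induction along the Frattini series of the kernel, we may assume that the kernel $M$ is elementary abelian.
Through $\bar\rho$ it is a $\pi_1(U)$-module, and hence an \'etale sheaf on $U$.
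For any $p$-torsion \'etale sheaf $\mathcal F$ on a noetherian affine scheme of characteristic $p$,
one has $H^2(\mathcal F)=0$ \cite[Exp. X, Th\'eor\`eme 5.1]{SGA4}.
Since $H^2(\pi_1(U),M)$ injects into $H^2(U,M)=0$, some lift $\rho_0$ of $\bar\rho$ exists.

Let $j:U\setminus Z\to U$ and $i:Z\to U$ be the inclusions.
The sequence $0\to j_!j^*M\to M\to i_*i^*M\to0$ is exact and $H^2(U,j_!j^*M)=0$. So the restriction map
\begin{equation}\label{surj}
H^1(\pi_1(U),M)\longrightarrow\bigoplus_{v\in Z}H^1(k(v),M)=\bigoplus_{v\in Z}M/(\Frob_v-1)M
\end{equation}
is surjective. After conjugating $g_v$, we may write $g_v=\mu_v\rho_0(\Frob_v)$ with $\mu_v\in M$.
By \eqref{surj}, there is a cocycle $c$ with $c(\Frob_v)\equiv\mu_v$ modulo $(\Frob_v-1)M$ for all $v\in Z$.
Put $\rho:=c\cdot\rho_0$. Then $\rho(\Frob_v)$ is conjugate to $g_v$ by an element of $M$.
\end{proof}

\begin{lem}\label{lang}
Let $\F$ be a finite field of characteristic $p$. Let $Z\subset|U|$ be finite and let $g_v\in\SL_n(\F)$ for $v\in Z$.
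Then there is a homomorphism $\rho:\pi_1(U)\to\SL_n(\F)$ with $\rho(\Frob_v)\sim g_v$ for all $v\in Z$.
\end{lem}

\begin{proof}
Let $\bG:=\mathrm{Res}_{\F/\F_p}\SL_n$, a connected group over $\F_p$, and let $\Fr$ be its Frobenius endomorphism.
The Lang map $\bG\to\bG$, $y\mapsto y^{-1}\Fr(y)$, is a finite \'etale torsor under $\bG(\F_p)=\SL_n(\F)$, acting on the left \cite{La56}.
Pulling it back along a morphism $x:U\to\bG$ gives a homomorphism $\rho:\pi_1(U)\to\SL_n(\F)$.
It is defined by $s(y)=\rho(s)^{-1}y$ for $s\in\pi_1(U)$, where $y$ is a chosen point of the geometric fiber.

Let $v\in Z$, and identify $k(v)$ with $\F_{p^d}\subset\overline\F_p$.
By Lang's theorem, there is $y_v\in\bG(\overline\F_p)$ with $\Fr^d(y_v)=g_v^{-1}y_v$.
The point $x_v:=y_v^{-1}\Fr(y_v)$ is fixed by $\Fr^d$, so it lies in $\bG(k(v))$.
If $x(v)=x_v$, then $\rho(\Frob_v)\sim g_v$. It therefore suffices to show that
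$$\SL_n(\cO(U)\otimes_{\F_p}\F)\longrightarrow\SL_n\Big(\prod_{v\in Z}k(v)\otimes_{\F_p}\F\Big)$$
is surjective. The ring on the right is a finite product of fields, so the group on the right is generated by elementary matrices.
These lift, because $\cO(U)$ surjects onto $\prod_{v\in Z}k(v)$.
\end{proof}

\subsection{Approximation by compatible systems}\label{s32}
The \emph{degree} of an element of $A$ is the degree of its polar divisor.

\begin{thm}\label{approx}
For each $\lambda\in\Lambda$, let $\rho_\lambda^0:\pi_1(U)\to\GL_n(\cO_\lambda)$ be a homomorphism and let $k_\lambda\geq1$ be an integer.
Let $\Lambda_0\subset\Lambda$ be finite and non-empty. Let $Z_0\subset|U|$ be a finite set such that $\rho_\lambda^0(\Frob_v)=1$
for all $v\in Z_0$ and all $\lambda$. Let $\varphi:\N\to\R$ tend to infinity.
Then there are homomorphisms $\rho_\lambda:\pi_1(U)\to\GL_n(\cO_\lambda)$ and matrices $g_v\in M_n(A)$, for $v\in|U|$, with the following properties.
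\begin{enumerate}[(i)]
\item $\rho_\lambda\equiv\rho_\lambda^0$ modulo $\lambda^{k_\lambda}$, and $\rho_\lambda(\Frob_v)=1$ for $v\in Z_0$.
\item For each $\lambda$, one has $\rho_\lambda(\Frob_v)\sim g_v$ for almost all $v$. If $\lambda\in\Lambda_0$, this holds for all $v\in|U|$.
\item For almost all $v$, the entries of $g_v$ have degree at most $\varphi(\deg v)$.
\end{enumerate}
Moreover, there are $2^{\aleph_0}$ such systems whose members at each $\lambda\in\Lambda_0$ have pairwise distinct traces.
\end{thm}

\begin{proof}
Choose finite sets $\Lambda_0\subset\Lambda_1\subset\cdots$ with union $\Lambda$, and put
$$\fa_j:=\prod_{\lambda\in\Lambda_j}\lambda^{k_\lambda+j}\subset A.$$
Let $A_j\subset A$ be a set of representatives of $A/\fa_j$, and let $c_j$ bound the degrees of its elements.
Choose finite sets $Z_0\subsetneq Z_1\subsetneq\cdots$ with union $|U|$ such that
\begin{equation}\label{slow}
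\varphi(\deg v)\geq c_{j+1}\hspace{.2in}\text{for all }j\geq1\text{ and all }v\notin Z_j.
\end{equation}
For $\lambda\in\Lambda$, let $j(\lambda)$ be the least $j$ with $\lambda\in\Lambda_j$, and put $S_\lambda:=Z_{j(\lambda)}\setminus Z_0$.
This set is finite, and it is empty if $\lambda\in\Lambda_0$.

By induction on $j\geq0$, we construct $g_v$ for $v\in Z_j$ and homomorphisms
$\rho_{\lambda,j}:\pi_1(U)\to\GL_n(A/\lambda^{k_\lambda+j})$ for $\lambda\in\Lambda_j$ such that
\begin{equation}\label{stage}
\rho_{\lambda,j}(\Frob_v)\sim(g_v\bmod\lambda^{k_\lambda+j})\hspace{.2in}\text{for all }v\in Z_j\setminus S_\lambda.
\end{equation}
Put $g_v:=1$ for $v\in Z_0$. When $j=j(\lambda)$, let $\rho_{\lambda,j}$ be the reduction of $\rho_\lambda^0$.
Then \eqref{stage} holds for this $\lambda$, because $Z_j\setminus S_\lambda=Z_0$. In particular, this settles stage $0$.

Suppose stage $j$ is complete. For each $v\in Z_{j+1}\setminus Z_j$, the Chinese remainder theorem gives
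a matrix $g_v$ with entries in $A_{j+1}$ such that
\begin{equation}\label{crt}
g_v\equiv\rho_{\lambda,j}(\Frob_v)\pmod{\lambda^{k_\lambda+j}}\hspace{.2in}\text{for all }\lambda\in\Lambda_j.
\end{equation}
For $\lambda\in\Lambda_j$, the kernel of $\GL_n(A/\lambda^{k_\lambda+j+1})\to\GL_n(A/\lambda^{k_\lambda+j})$ is a $p$-group.
Lemma \ref{lift}, applied with $Z=Z_{j+1}\setminus S_\lambda$, gives a lift $\rho_{\lambda,j+1}$ of $\rho_{\lambda,j}$
that satisfies \eqref{stage} at stage $j+1$. This completes the induction.

Let $\rho_\lambda:=\varprojlim_j\rho_{\lambda,j}$. For $v\notin S_\lambda$, the matrices $\rho_\lambda(\Frob_v)$ and $g_v$
are conjugate modulo every power of $\lambda$. By compactness, they are conjugate in $\GL_n(\cO_\lambda)$.
This gives (i) and (ii). By \eqref{slow}, assertion (iii) holds for all $v\notin Z_1$.

Finally, $\fa_{j+1}\subsetneq\fa_j$. So at every stage, \eqref{crt} allows two choices of some $g_v$ that differ only in the upper left entry.
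These choices have different traces. Running through all sequences of choices and using (ii) gives the last assertion.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{neg}.}
Take $S=\{(t)\}$, so that the place $\infty$ of $K$ is a point of $U$, and take $A=\F_q[t]$.
Apply Theorem \ref{approx} with
$$n=1,\hspace{.2in}\rho_\lambda^0=1,\hspace{.2in}k_\lambda=1,\hspace{.2in}\Lambda_0=\{(t)\},\hspace{.2in}Z_0=\{\infty\}.$$
We obtain $2^{\aleph_0}$ distinct characters $\chi:=\rho_{(t)}$ with values in $1+t\F_q[[t]]$, all satisfying (i) and (ii).

There are countably many pairs $(K',N)$. For each pair, Lemma \ref{basic}(ii) shows that only countably many characters
$\psi$ of $\Gal_{K'}$ are of Hecke type and have algebraic Frobenius values.
Since $1+t\F_q[[t]]$ is torsion-free, at most one of our characters satisfies $\chi^N|_{\Gal_{K'}}=\psi$ for a given $\psi$.
So all but countably many of them satisfy (iii).\qed

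\begin{cor}\label{notstrict}
The characters constructed for Theorem \ref{neg} belong to compatible systems $\{\rho_\lambda\}_{\lambda\in\Lambda}$
that are unramified outside $(t)$ and split at $\infty$, but are not strict.
\end{cor}

\begin{proof}
Only the last assertion needs proof. Every $\rho_\lambda$ is trivial modulo $\lambda$.
If the system were strict, then for almost all $v$ we would have $g_v\equiv1$ modulo infinitely many $\lambda$, and hence $g_v=1$.
By the Chebotarev density theorem, $\chi$ would be trivial. This contradicts Theorem \ref{neg}(iii).
\end{proof}

\subsection{Strictly compatible systems}\label{s33}
Let $\bM_\lambda$ be as in Theorem \ref{strict}. Put $\Gamma_\lambda:=\SL_n(\cO_\lambda)$ if $\bM_\lambda=\SL_n$.
Otherwise, let $\Gamma_\lambda$ be the kernel of $\bM_\lambda(\cO_\lambda)\to\bM_\lambda(A/\lambda)$, which is a pro-$p$ group.
For a ring $R$, let $\cP(R)\cong R^{n-1}$ be the set of monic polynomials of degree $n$ over $R$ with constant term $(-1)^n$.
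Write $C(P)$ for the companion matrix of a monic polynomial $P$. If $P\in\cP(R)$, then $C(P)\in\SL_n(R)$.

\begin{lem}\label{open}
Let $W\subset\Gamma_\lambda$ be open and non-empty.
The set of characteristic polynomials of elements of $W$ contains a non-empty open subset of $\cP(\cO_\lambda)$.
\end{lem}

\begin{proof}
The group $\bM_\lambda$ is smooth and connected, so $W$ is Zariski dense in it.
Hence some $g\in W$ has a separable characteristic polynomial $Q$.
Write $Q=Q_1\cdots Q_m$ according to the blocks of $g$.
Each $Q_i$ is separable, so the $i$th block equals $h_iC(Q_i)h_i^{-1}$ for some invertible matrix $h_i$ over $E_\lambda$.

The $Q_i$ are pairwise coprime. By the inverse function theorem, every $P\in\cP(\cO_\lambda)$ close to $Q$
factors as $P_1\cdots P_m$, with each $P_i$ monic and close to $Q_i$.
The matrix with blocks $h_iC(P_i)h_i^{-1}$ has characteristic polynomial $P$, and hence determinant $1$.
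So it lies in $\bM_\lambda(E_\lambda)$. It is close to $g$, and therefore lies in $W$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{strict}.}
Choose finite sets $\emptyset=\Lambda_0\subset\Lambda_1\subset\cdots$ with union $\Lambda$,
such that $\Lambda_1$ contains every $\lambda$ with $\bM_\lambda\neq\SL_n$.
Let $\Gamma_{\lambda,j}$ be the image of $\Gamma_\lambda$ in $\SL_n(A/\lambda^j)$ if $\lambda\in\Lambda_j$, and the trivial group otherwise.
Then $\Gamma_\lambda=\varprojlim_j\Gamma_{\lambda,j}$.

The conclusion of Lemma \ref{lift} holds for each surjection $\Gamma_{\lambda,j+1}\to\Gamma_{\lambda,j}$.
Indeed, either its kernel is a $p$-group, or it is the map $\SL_n(A/\lambda^{j+1})\to1$.
In the second case, apply Lemma \ref{lang} to $\F=A/\lambda$ and then apply Lemma \ref{lift}.

By induction on $j\geq0$, we construct the following data:
\begin{enumerate}[(a)]
\item a finite set $Z_j\subset|U|$ that contains all points of degree at most $j$;
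\item for each $v\in Z_j$, a polynomial $P_v\in\cP(A)$ and, for every $\lambda\in\Lambda$,
an element $g_{v,\lambda}\in\Gamma_\lambda$ with characteristic polynomial $P_v$;
\item for each $\lambda\in\Lambda$, a surjection $\rho_{\lambda,j}:\pi_1(U)\to\Gamma_{\lambda,j}$ such that
$\rho_{\lambda,j}(\Frob_v)$ is conjugate to the image of $g_{v,\lambda}$ for all $v\in Z_j$.
\end{enumerate}
Start with $Z_0=\emptyset$ and the trivial homomorphisms.

Suppose stage $j$ is complete. Consider the finitely many pairs $(\lambda,\gamma)$ with $\lambda\in\Lambda_{j+1}$ and $\gamma\in\Gamma_{\lambda,j+1}$.
By (c) and the Chebotarev density theorem, we can choose distinct points $v(\lambda,\gamma)\notin Z_j$
such that $\rho_{\lambda,j}(\Frob_{v(\lambda,\gamma)})$ is conjugate to the image of $\gamma$.
Let $Z_{j+1}$ consist of $Z_j$, these points, and all points of degree at most $j+1$.

Let $v\in Z_{j+1}\setminus Z_j$. For each $\lambda\in\Lambda_{j+1}$, choose $\gamma_{v,\lambda}\in\Gamma_{\lambda,j+1}$
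whose image in $\Gamma_{\lambda,j}$ is conjugate to $\rho_{\lambda,j}(\Frob_v)$.
If $v=v(\lambda,\gamma)$, take $\gamma_{v,\lambda}=\gamma$.
The preimage of $\gamma_{v,\lambda}$ in $\Gamma_\lambda$ is open and non-empty, and $A$ is dense in $\prod_{\lambda\in\Lambda_{j+1}}\cO_\lambda$.
So Lemma \ref{open} gives a polynomial $P_v\in\cP(A)$ and, for each $\lambda\in\Lambda_{j+1}$,
a lift $g_{v,\lambda}\in\Gamma_\lambda$ of $\gamma_{v,\lambda}$ with characteristic polynomial $P_v$.
For $\lambda\notin\Lambda_{j+1}$ we have $\Gamma_\lambda=\SL_n(\cO_\lambda)$, and we put $g_{v,\lambda}:=C(P_v)$.

Now lift each $\rho_{\lambda,j}$ to a homomorphism $\rho_{\lambda,j+1}:\pi_1(U)\to\Gamma_{\lambda,j+1}$
that sends $\Frob_v$ to a conjugate of the image of $g_{v,\lambda}$ for all $v\in Z_{j+1}$.
Because of the points $v(\lambda,\gamma)$, the image of $\rho_{\lambda,j+1}$ meets every conjugacy class of $\Gamma_{\lambda,j+1}$.
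No proper subgroup of a finite group has this property, so $\rho_{\lambda,j+1}$ is surjective. This completes the induction.

Let $\rho_\lambda:=\varprojlim_j\rho_{\lambda,j}$. By compactness, its image is $\Gamma_\lambda$,
and $\rho_\lambda(\Frob_v)\sim g_{v,\lambda}$ for all $v\in|U|$.
So $\rho_\lambda(\Frob_v)$ has characteristic polynomial $P_v$ for all $v$ and all $\lambda$.\qed

\begin{cor}\label{member}
Let $n\geq2$ and $\lambda_0\in\Lambda$. There is a strict compatible system $\{\rho_\lambda\}$ such that
$\rho_\lambda$ has image $\SL_n(\cO_\lambda)$ for every $\lambda\neq\lambda_0$, while $\rho_{\lambda_0}$ is a sum of $n$ characters.
No positive power of any of these characters is of Hecke type.
\end{cor}

\begin{proof}
Apply Theorem \ref{strict} with $\bM_{\lambda_0}$ the diagonal torus and $\bM_\lambda=\SL_n$ for $\lambda\neq\lambda_0$.
Let $\chi$ be a diagonal entry of $\rho_{\lambda_0}$. Its image is open in $\cO_{\lambda_0}^\times$,
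so it is not topologically finitely generated.
The values $\chi(\Frob_v)$ are roots of polynomials in $\cP(A)$, so they are units at all places not above $\infty$.

Suppose that $\chi^N$ satisfies \eqref{heckeeq}, with $\fm$ divisible by the places in $S$.
After collecting equivalent embeddings, we may assume that the $\sigma_i$ are pairwise inequivalent.
For every $a\in K_\fm$, the element $\prod_i\sigma_i(a)^{n_i}$ is a unit at all places not above $\infty$.
By Lemma \ref{places}(i), every $n_i$ is zero.
So the Frobenius values of $\chi^N$ generate a quotient of $\Cl_\fm$, and the image of $\chi^N$ is topologically finitely generated.
The same then holds for $\chi$, since the $N$th power map on $\cO_{\lambda_0}^\times$ has finite kernel. This is a contradiction.
\end{proof}

\end{document}
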